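\documentclass{amsart}

\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ul}{\mathrm U(1)}
\newcommand{\Hh}{\widehat H}
\newcommand{\Ht}{\widetilde H}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\curvt}{\widetilde{\operatorname{curv}}}
\newcommand{\ct}{\widetilde c}
\newcommand{\jt}{\widetilde j}
\newcommand{\iotat}{\widetilde\iota}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Differential Characters without Geometric Chains}
\author{Claude}
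\date{Autonomous unpublished manuscript}
\keywords{Differential character, differential cohomology, fiber integration, transfer map, acyclic models}
\subjclass[2020]{53C08, 55N20}

\begin{abstract}
We give short proofs of the main results of B\"ar and Becker on differential characters of smooth spaces: uniqueness of differential cohomology up to unique natural transformation, uniqueness of the ring structure, and existence and uniqueness of fiber integration.
Their explicit formulas are recovered.
Stratifolds and geometric chains are replaced by two elementary constructions, a transfer map built one simplex at a time and an explicit open subset of Euclidean space that thickens a given cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cheeger and Simons \cite{CS} associated to a manifold $X$ the groups $\Hh^k(X;\Z)$ of \emph{differential characters}.
Such a character assigns an element of $\Ul$ to each smooth $(k-1)$-cycle, and its values on boundaries are prescribed by a $k$-form, the \emph{curvature}.
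The basic example is the holonomy of a circle bundle with connection, where $k=2$.

The exact sequences which relate these groups to forms and to singular cohomology serve as axioms for a \emph{differential cohomology theory}.
Simons and Sullivan \cite{SS} proved that on manifolds every such theory is isomorphic to $\Hh^*$ in exactly one way.
B\"ar and Becker \cite{BB} proved this for \emph{smooth spaces}, a class which includes loop spaces, and gave a formula for the isomorphism.
They also characterized the \emph{ring structure} and \emph{fiber integration} by axioms.
We reprove these three results in the same generality.

The starting point is an observation from \cite{SS}.
On a space $U$ with $H^k(U;\Z)=0$, every differential cohomology class of degree $k$ comes from a $(k-1)$-form, and this form can be integrated over cycles.
The work lies in finding enough such spaces and in comparing them.
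Simons and Sullivan look for them inside the manifold $X$.
This takes a Hausdorff dimension argument, triangulations, and the deformation of cycles and homologies into embedded pseudomanifolds \cite[Facts~2.1--2.3]{SS}.
B\"ar and Becker map stratifolds to $X$.
This takes stratifold homology, a lift of singular chains to geometric chains, correction terms, and bordism arguments to show that the choices do not matter.

Here we take the complex formed by the simplices of the cycle itself and thicken it to an open set $U\subset\R^N$ given by inequalities.
There is a smooth map $e:U\to X$ and a copy $sz$ in $U$ of the given cycle $z$.
If a class $x$ pulls back to the class of the form $\varrho$, then the associated character is
\[
\Xi(x)(z)=\exp\Big(2\pi i\int_{sz}\varrho\Big).
\]
This expression is additive in $z$, so its values on boundaries need only be checked for a single simplex.
No bordism has to be constructed.

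For a fiber bundle $\pi:E\to X$ with closed oriented fibers, we obtain
\[
(\widehat\pi_!h)(z)=h(\lambda z).
\]
The \emph{transfer map} $\lambda$ sends each singular simplex to a fundamental chain of the bundle over it.
It is exactly compatible with fiber integration of forms, and therefore the correction factor of \cite{BB} disappears.

No lemma of \cite{BB} or \cite{SS} is used.
We rely on the exact sequences of Cheeger and Simons and on textbook algebraic topology.
As in \cite{BB}, existence of the product is taken from \cite{CS}.
The further topics of \cite{BB}, such as the up-down formula, relative characters and transgression, are not treated.

\section{Smooth spaces}\label{sec:spaces}

A \emph{smooth space} \cite[Def.~2.2]{BB} is a differential space in the sense of Sikorski for which smooth and continuous singular (co)homology agree, the de Rham theorem holds, and stratifold bordism computes integral homology.
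We never use the last property.
We do use that smoothness of a map is a local condition, that forms pull back and satisfy Stokes's theorem, and that finite-dimensional manifolds are smooth spaces.
As in \cite{BB}, the products and total spaces under consideration are understood to be smooth spaces.

We write $C_n(X)$ and $Z_n(X)$ for the smooth singular chains and cycles with integral coefficients, and $\Omega_0^n(X)$ for the closed $n$-forms with integral periods.
An $n$-chain is \emph{thin} if all $n$-forms have integral zero over it.
This is the case if it is the image of a chain in a manifold with corners of dimension less than $n$.
For cycles we write $z\sim z'$ if $z-z'$ is the boundary of a thin chain.

\section{Transfer maps}

The construction of this section is an instance of the method of acyclic models \cite{EM}.
Chain maps of this kind for fibrations go back to Serre \cite{Se}.

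Let $\pi:E\to X$ be a fiber bundle with closed oriented fibers $F$ of dimension $q$.
For a smooth simplex $\sigma:\Delta^n\to X$ put $E_\sigma:=\sigma^*E$.
This is a compact manifold with corners, isomorphic as a bundle to $\Delta^n\times F$.
We orient it with the base first.
Then
\[
\partial E_\sigma=\sum_j(-1)^jE_{\partial_j\sigma}
\qquad\text{and}\qquad
\int_{E_\sigma}\omega=\int_\sigma\fint_F\omega
\]
for $\omega\in\Omega^{n+q}(E)$.
Here $\fint_F$ is fiber integration of forms, which commutes with $d$ and with pull-back.

\begin{definition}[Transfer map]
Suppose that chains $m_\sigma\in C_{n+q}(E_\sigma)$ are given for all smooth simplices $\sigma:\Delta^n\to X$, such that $m_\sigma$ is a fundamental cycle of the fiber if $n=0$, and
\begin{equation}\label{eq:m}
\partial m_\sigma=\sum_j(-1)^jm_{\partial_j\sigma}\qquad\text{if }n\ge1 .
\end{equation}
The chain map $\lambda:C_*(X)\to C_{*+q}(E)$ sending $\sigma$ to the image of $m_\sigma$ in $E$ is called a \emph{transfer map}.
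\end{definition}

\begin{lemma}[Properties of transfer maps]\label{lem:transfer}
\leavevmode
\begin{itemize}
\item[a)] Transfer maps exist.
\item[b)] Every transfer map satisfies $\int_{\lambda c}\omega=\int_c\fint_F\omega$ for all $c\in C_n(X)$ and $\omega\in\Omega^{n+q}(E)$.
\item[c)] Any two transfer maps satisfy $\lambda z\sim\lambda'z$ for all cycles $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Each part is an induction on $n$, based on the fact that $E_\sigma\simeq F$ has no homology in degrees above $q$.

a)
The right hand side of \eqref{eq:m} is a cycle of degree $n+q-1$ in $E_\sigma$.
For $n\ge2$ it bounds because of its degree.
For $n=1$ it is the difference of fundamental cycles of the two ends of $[0,1]\times F$, so it bounds as well.

b)
We show $\int_{m_\sigma}\theta=\int_{E_\sigma}\theta$ for all $\theta\in\Omega^{n+q}(E_\sigma)$.
This is clear for $n=0$.
For $n\ge1$ we can write $\theta=d\eta$, and then
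\[
\int_{m_\sigma}\theta=\sum_j(-1)^j\int_{m_{\partial_j\sigma}}\eta=\sum_j(-1)^j\int_{E_{\partial_j\sigma}}\eta=\int_{E_\sigma}\theta .
\]

c)
Choose $p_\sigma\in C_{n+q+1}(E_\sigma)$ with
$\partial p_\sigma=m_\sigma-m'_\sigma-\sum_j(-1)^jp_{\partial_j\sigma}$,
the sum being omitted for $n=0$.
This is possible because the right hand side is a difference of fundamental cycles if $n=0$, and a cycle of degree $n+q>q$ otherwise.
Let $P\sigma$ be the image of $p_\sigma$ in $E$.
It is thin, since $\dim E_\sigma=n+q$, and we have $\lambda-\lambda'=\partial P+P\partial$.
\end{proof}

For the bundle $X\to X$ whose fiber is a point, the identity is a transfer map.
Hence any transfer map $T$ of this bundle satisfies
\begin{equation}\label{eq:T}
\int_{Tc}\omega=\int_c\omega\qquad\text{and}\qquad Tz\sim z .
\end{equation}

\section{Thickenings}

It is classical to replace a polyhedron by a neighborhood in Euclidean space.
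In differential cohomology this has been applied to classifying spaces, see \cite[Fact~1.1]{SS} and \cite{BS}.
We need a version in which piecewise smooth maps on the polyhedron give smooth maps on the neighborhood.
It is obtained by the familiar device of cutting off barycentric coordinates.
For the smooth homotopy theory of polyhedra in general, see \cite{Ki}.

We use $\Delta$-complexes as in \cite[Sec.~2.1]{Ha}, and write $|A|$ for the realization and $C_*(A)$ for the simplicial chains of $A$.
A \emph{map} of $\Delta$-complexes sends $n$-simplices to $n$-simplices and commutes with the face operators.
The smooth singular simplices of $X$ form a $\Delta$-complex $\Sing(X)$.
A map $\alpha:A\to\Sing(X)$ induces a continuous map $|A|\to X$, which we also call $\alpha$.

\begin{lemma}[Thickening]\label{lem:thick}
To every $\Delta$-complex $A$ one can assign an open subset $U_A$ of a Hilbert space, finite-dimensional if $A$ is finite, a homotopy equivalence $r:U_A\to|A|$, and a chain map $s:C_*(A)\to C_*(U_A)$, with the following properties.
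\begin{itemize}
\item[a)] For every cycle $w$ of $A$, the cycle $r_*sw$ is homologous to $w$.
For a subcomplex $A\subset B$ there is a smooth inclusion $U_A\subset U_B$ compatible with $r$ and $s$.
\item[b)] For every map $g:A\to B$ there is a smooth map $G:U_A\to U_B$ with $r\circ G=g\circ r$.
\item[c)] For every map $\alpha:A\to\Sing(X)$, the map $e=e_\alpha:=\alpha\circ r:U_A\to X$ is smooth.
Locally it is a smooth map to some $\Delta^n$ followed by a simplex in $\alpha(A)$.
For all chains $c$ and cycles $w$ of $A$ and all forms $\omega$ on $X$,
\begin{equation}\label{eq:es}
\int_{sc}e^*\omega=\int_{\alpha c}\omega\qquad\text{and}\qquad e_*sw\sim\alpha w .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The second barycentric subdivision $K$ of $A$ is a simplicial complex \cite[Sec.~2.1, Ex.~23]{Ha}.
Let $V$ be its vertex set, and describe points $p\in|A|=|K|$ by their barycentric coordinates $(p_v)_{v\in V}$.
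Fix a smooth function $\chi:\R\to[0,1]$ which vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.
Put
\begin{gather*}
U_A:=\big\{t\in\ell^2(V)\;\big|\;\{v\mid t_v\ge1\}\text{ is a simplex of }K\text{ and }t_v>2\text{ for some }v\big\},\\
r(t)_v:=\frac{\chi(t_v-1)}{\sum_{u}\chi(t_u-1)},\qquad\qquad
\kappa(p):=\frac{3p}{\sum_u p_u^2}.
\end{gather*}
Let $t\in U_A$ and $\tau=\{v\mid t_v\ge1\}$.
The coordinates of $t$ outside $\tau$ are bounded above by a constant less than $1$.
Hence a small ball around $t$ lies in $U_A$, and $r$ maps this ball smoothly into the simplex $\tau$.
Since $\sum_u p_u^2\le\max_u p_u$, the largest coordinate of $\kappa(p)$ is at least $3$.
Thus $\kappa$ maps $|K|$ to $U_A$, and it is smooth on each simplex.

The map $r\circ\kappa$ takes each simplex of $K$ to itself, so it is linearly homotopic to the identity.
The segment from $t\in U_A$ to $\kappa(r(t))$ stays in $U_A$.
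Indeed, coordinates with $t_v<1$ remain less than $1$, and a coordinate for which $r(t)_v$ is maximal remains greater than $2$.
So $r$ is a homotopy equivalence.
Define $s$ to be twofold barycentric subdivision followed by $\kappa_*$.

a)
Both subdivision and $r\circ\kappa$ induce the identity on homology.
The inclusion $U_A\subset U_B$ is extension by zero.

b)
The map $g$ induces a simplicial map of the second subdivisions which is injective on each simplex.
Put
\[
G(t)_{v'}:=\sum_{g(v)=v'}t_v\,\chi(t_v).
\]
With $\tau$ as above, $G(t)_{g(v)}=t_v\chi(t_v)$ for $v\in\tau$, and the coordinates outside $g(\tau)$ vanish.
The number $t_v\chi(t_v)$ equals $t_v$ if $t_v\ge2$ and is less than $2$ otherwise.
Therefore $G(t)\in U_B$ and $r(G(t))=g(r(t))$.
Locally only finitely many terms occur, so $G$ is smooth.

c)
The local description of $e$, and hence its smoothness, follows from that of $r$.
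When the construction is applied to the complex $\Delta^n$, the map $r_*s$ sends the top simplex to a smooth chain $m_n\in C_n(\Delta^n)$.
On each simplex of $K$, the map $r\circ\kappa$ is given by one and the same formula in the barycentric coordinates.
Hence, for any $A$, the map $r_*s$ sends an $n$-simplex to the image of $m_n$ under its characteristic map.
As $r_*s$ is a chain map, $T\sigma:=\sigma_*m_n$ defines a transfer map for $X\to X$.
Now $e_*s=T\alpha$, and \eqref{eq:es} follows from \eqref{eq:T}.
\end{proof}

In particular, if $\dim A<k$, then
\begin{equation}\label{eq:vanish}
H^k(U_A;\Z)=0\qquad\text{and}\qquad e^*\omega=0\quad\text{for all }\omega\in\Omega^k(X).
\end{equation}
Every $n$-cycle of $X$ lies in a finite subcomplex of $\Sing(X)$ of dimension at most $n$, namely the one formed by its simplices and their faces.

\section{Differential characters}

\subsection{Definition}

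For $k\ge1$, the group $\Hh^k(X;\Z)$ consists of the homomorphisms $h:Z_{k-1}(X)\to\Ul$ for which there is a $k$-form $\curv(h)$ with
\[
h(\partial c)=\exp\Big(2\pi i\int_c\curv(h)\Big)\qquad\text{for all }c\in C_k(X).
\]
Note that $z\sim z'$ implies $h(z)=h(z')$.
If $\tilde h:Z_{k-1}(X)\to\R$ is a homomorphism lifting $h$, then $c\mapsto\int_c\curv(h)-\tilde h(\partial c)$ is an integral cocycle.
Its class $c(h)\in H^k(X;\Z)$ is the \emph{characteristic class}.
A form $\varrho\in\Omega^{k-1}(X)$ and a class $u\in H^{k-1}(X;\Ul)$ define characters by
\[
\iota(\varrho)(z):=\exp\Big(2\pi i\int_z\varrho\Big),\qquad j(u)(z):=\la u,[z]\ra .
\]
For $k\le0$ one puts $\Hh^k(X;\Z):=H^k(X;\Z)$ and identifies this group with $\Omega_0^k(X)$ by means of $\curv$.

\subsection{Differential cohomology}

For manifolds, uniqueness of differential cohomology was proved in \cite{SS}, and by approximation of classifying spaces in \cite{BS}.
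The method of \cite{SS} has recently been adapted to differential homology \cite{FC}.
A purely algebraic argument \cite{Ma} gives an isomorphism for each single manifold, but does not give naturality.

The following definition spells out the diagram in \cite[Def.~5.9]{BB}.

\begin{definition}[Differential cohomology theory]\label{def:theory}
A \emph{differential cohomology theory} is a contravariant functor $\Ht^*(\,\cdot\,;\Z)$ from smooth spaces to graded abelian groups with natural exact sequences
\begin{gather}
0\to\Omega^{k-1}(X)/\Omega^{k-1}_0(X)\xrightarrow{\ \iotat\ }\Ht^k(X;\Z)\xrightarrow{\ \ct\ }H^k(X;\Z)\to0,\label{eq:seq1}\\
0\to H^{k-1}(X;\Ul)\xrightarrow{\ \jt\ }\Ht^k(X;\Z)\xrightarrow{\ \curvt\ }\Omega^k_0(X)\to0,\label{eq:seq2}
\end{gather}
such that
\begin{itemize}
\item[1.] $\curvt(\iotat(\varrho))=d\varrho$;
\item[2.] $\iotat(\varrho)=\jt(u)$ if $\varrho$ is closed and $u$ is the image of $[\varrho]$ in $H^{k-1}(X;\Ul)$;
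\item[3.] $\la\ct(x),[z]\ra=\int_z\curvt(x)$ for all $z\in Z_k(X)$;
\item[4.] $\ct\circ\jt$ is the connecting homomorphism $c\circ j$.
\end{itemize}
\end{definition}

Differential characters form such a theory.
This is \cite[Thm.~1.1]{CS}, whose proof needs only the de Rham and universal coefficient theorems.

Fix a theory $\Ht^*$.
In degrees $k\le0$ its curvature is an isomorphism by \eqref{eq:seq2}.
There $\Xi:=\curv^{-1}\circ\curvt$ is the only possible comparison map, and it has all the properties stated below.
So we assume $k\ge1$ in the proofs.

Let $x\in\Ht^k(X;\Z)$.
A \emph{presentation} of a cycle $z\in Z_{k-1}(X)$ is a map $\alpha:A\to\Sing(X)$, with $A$ finite and $\dim A<k$, together with a cycle $w\in C_{k-1}(A)$ such that $\alpha w=z$.
By \eqref{eq:vanish} and \eqref{eq:seq1} there is a form $\varrho$ on $U_A$ with $e_\alpha^*x=\iotat(\varrho)$, unique modulo $\Omega^{k-1}_0(U_A)$.
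Put
\begin{equation}\label{eq:I}
I_x(\alpha,w):=\exp\Big(2\pi i\int_{sw}\varrho\Big).
\end{equation}

\begin{thm}[Uniqueness of differential cohomology I]\label{thm:I}
There is at most one natural transformation $\Xi:\Ht^*\to\Hh^*$ with $\curv\circ\,\Xi=\curvt$ and $\Xi\circ\iotat=\iota$.
It satisfies $\Xi(x)(z)=I_x(\alpha,w)$ for every presentation $(\alpha,w)$ of $z$.
\end{thm}

\begin{proof}
By \eqref{eq:es} and naturality,
$\Xi(x)(z)=\Xi(x)(e_*sw)=\Xi(e^*x)(sw)=\iota(\varrho)(sw)$.
\end{proof}

To prove existence we turn this formula into a definition.

\begin{lemma}\label{lem:indep}
The number $I_x(\alpha,w)$ does not depend on the presentation of $z$.
\end{lemma}

\begin{proof}
Any two presentations map to a third one, the union of their images in $\Sing(X)$.
So it suffices to compare $(\beta\circ g,w)$ and $(\beta,gw)$ for a map $g:A\to B$.
Write $e_\beta^*x=\iotat(\varrho)$ and take $G$ from Lemma~\ref{lem:thick}\,b).
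Then $e_{\beta\circ g}=e_\beta\circ G$, so the two numbers are obtained by integrating $\varrho$ over $G_*sw$ and over $sgw$.
These cycles are homologous, since $r$ maps both to the class of $gw$.
Finally, $d\varrho=e_\beta^*\curvt(x)=0$ by \eqref{eq:vanish}.
\end{proof}

\begin{thm}[Uniqueness of differential cohomology II]\label{thm:II}
The formula $\Xi(x)(z):=I_x(\alpha,w)$ defines a natural isomorphism $\Xi:\Ht^*\to\Hh^*$ with
\[
\curv\circ\,\Xi=\curvt,\qquad\Xi\circ\iotat=\iota,\qquad\Xi\circ\jt=j .
\]
\end{thm}

\begin{proof}
a)
The expression \eqref{eq:I} is a homomorphism in $x$ and in $w$.
Since any two cycles can be presented on the same complex, $\Xi(x)$ is a homomorphism on $Z_{k-1}(X)$.
For a smooth map $f:Y\to X$ we have $e_{f\circ\alpha}=f\circ e_\alpha$, hence $I_{f^*x}(\alpha,w)=I_x(f\circ\alpha,w)$.
This is naturality.

b)
We show that $\Xi(x)$ is a character with curvature $\curvt(x)$.
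By a) it suffices to evaluate it on $\partial\sigma$ for one simplex $\sigma:\Delta^k\to X$.
Let $B$ be the complex $\Delta^k$, with top simplex $b$ and boundary $A$, mapped to $\Sing(X)$ by $\sigma$.
Since $U_B$ is contractible, $e^*x=\iotat(\eta)$ for a form $\eta$ on $U_B$.
The cycle $\partial b$ of $A$ presents $\partial\sigma$, and we may use $\varrho=\eta|_{U_A}$.
By Stokes's theorem and \eqref{eq:es},
\[
\int_{s\partial b}\eta=\int_{sb}d\eta=\int_{sb}e^*\curvt(x)=\int_\sigma\curvt(x),
\]
as required.

c)
For $x=\iotat(\eta)$ we may take $\varrho=e^*\eta$, and \eqref{eq:es} gives $\Xi(x)=\iota(\eta)$.

d)
Let $x=\jt(u)$.
Since $H^k(U_A;\Z)=0$, the class $e^*u$ is the image of a real class, represented by a closed form $\varrho$.
Then $e^*x=\iotat(\varrho)$ by axiom~2, so $\Xi(x)(z)=\la e^*u,[sw]\ra=\la u,[z]\ra$.

e)
The five lemma, applied to \eqref{eq:seq2}, shows that $\Xi$ is an isomorphism.
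\end{proof}

\begin{cor}[Explicit formula]\label{cor:formula}
Let $g:M\to X$ be a smooth map with $g^*x=\iotat(\varrho)$.
If $z\sim g_*y+\partial a$ with $y\in Z_{k-1}(M)$ and $a\in C_k(X)$, then
\[
\Xi(x)(z)=\exp\Big[2\pi i\Big(\int_y\varrho+\int_a\curvt(x)\Big)\Big].
\]
\end{cor}

\begin{proof}
The character $\Xi(x)$ has curvature $\curvt(x)$ and pulls back to $\iota(\varrho)$.
\end{proof}

If $M$ is a closed oriented stratifold with fundamental cycle $y$, this is the formula of B\"ar and Becker.
Thus we have proved Theorem~5.11, Lemma~5.13 and Theorem~5.14 of \cite{BB}.
The only auxiliary spaces were open subsets of Euclidean spaces, so the same proof works for theories defined on manifolds alone.

Compatibility with the characteristic class is not part of those theorems.
For it, \cite[Rem.~5.15]{BB} refers to \cite[Lemma~1.1]{SS}, which concerns manifolds.
We add a direct proof.
Here, and only here, we use infinite complexes, and with them the fact that open subsets of Hilbert spaces are among the Fr\'echet manifolds admitted as smooth spaces in \cite[Ch.~2]{BB}.

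\begin{prop}[Compatibility with characteristic class]
We have $c\circ\Xi=\ct$.
\end{prop}

\begin{proof}
The difference $D:=c\circ\Xi-\ct$ is natural and vanishes on the image of $\iotat$.
Let $A=\Sing(X)$.
By \eqref{eq:es} and Lemma~\ref{lem:thick}\,a), the map $e:U_A\to X$ is an isomorphism on homology, hence on cohomology.
So it suffices to show that $D$ vanishes on $U_A$.

Let $B$ be obtained from $A$ by attaching a cone over the $(k-1)$-skeleton $A^{k-1}$.
Then $|B|\simeq|A|/|A^{k-1}|$, so $H_{k-1}(U_B;\Z)$ is free and classes in $H^k(U_B;\Z)$ are determined by their values on cycles.
By axiom~3, $D$ vanishes on $U_B$.
The new simplices have dimension at most $k$, so the restriction $H^k(U_B;\Z)\to H^k(U_A;\Z)$ is onto.
By \eqref{eq:seq1}, every element of $\Ht^k(U_A;\Z)$ is therefore the sum of a restriction from $U_B$ and an element of the image of $\iotat$.
Both are annihilated by $D$.
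\end{proof}

\section{The ring structure}

The product of differential characters was constructed in \cite[Thm.~1.11]{CS}.
Its uniqueness was shown in \cite[Thm.~1.2]{SS} by means of Eilenberg--MacLane spaces and in \cite[Thm.~6.4]{BB} by means of the K\"unneth sequence.
We follow the second idea, but only need the splitting on homology.

\begin{definition}[External product]\label{def:product}
An \emph{external product} is a family of bilinear maps
$\times:\Hh^k(X;\Z)\times\Hh^{k'}(X';\Z)\to\Hh^{k+k'}(X\times X';\Z)$
which is associative, graded commutative and natural in $X$ and $X'$, and satisfies
\begin{gather*}
\curv(h\times h')=\curv(h)\times\curv(h'),\qquad c(h\times h')=c(h)\times c(h'),\\
\iota(\varrho)\times h'=\iota(\varrho\times\curv(h')).
\end{gather*}
\end{definition}

\begin{thm}[Uniqueness of the external product]\label{thm:product}
There is at most one external product.
For $k+k'\ge1$ it is determined by the following two rules.
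If $z\in Z_p(X)$ and $z'\in Z_{p'}(X')$ with $p+p'=k+k'-1$, then
\[
(h\times h')(z\times z')=
\begin{cases}
h(z)^{\la c(h'),[z']\ra}&\text{if }p=k-1,\\
h'(z')^{(-1)^k\la c(h),[z]\ra}&\text{if }p=k,\\
1&\text{otherwise.}
\end{cases}
\]
If $Ny=\partial b$ for a $(k+k'-1)$-cycle $y$ and an integer $N\ge1$, and $\mu$ is an integral cocycle representing $c(h)\times c(h')$, then
\[
(h\times h')(y)=\exp\Big[\frac{2\pi i}{N}\Big(\int_b\curv(h)\times\curv(h')-\mu(b)\Big)\Big].
\]
\end{thm}

\begin{proof}
For $k+k'\le0$ the product is determined by its curvature.
Otherwise, since the K\"unneth sequence splits and its Tor term is a torsion group, every cycle of $X\times X'$ is a sum of products $z\times z'$ and a cycle $y$ whose class is torsion.
So it suffices to prove the two rules.

a)
If $\mu$ is the cocycle defined by a real lift of $h\times h'$, the second rule is the definition of $\mu$ evaluated on $b$.
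Adding a coboundary to $\mu$ changes $\mu(b)$ by a multiple of $N$.

b)
Let $p\le k-1$.
Choose a finite subcomplex $A\subset\Sing(X)$ of dimension at most $p$ containing $z$, and write $e^*h=\iota(\varrho)$.
We have $z-e_*sz=\partial a$ with $a$ thin.
The form $\curv(h)\times\curv(h')$ has integral zero over $a\times z'$, so
\[
(h\times h')(z\times z')=(\iota(\varrho)\times h')(sz\times z')
=\exp\Big(2\pi i\int_{sz\times z'}\varrho\times\curv(h')\Big).
\]
The integral vanishes for $p<k-1$.
For $p=k-1$ it equals $\la c(h'),[z']\ra\int_{sz}\varrho$, and $\iota(\varrho)(sz)=h(z)$.

c)
If $p\ge k$, then $p'\le k'-1$ and we thicken $z'$ instead.
Graded commutativity gives $h\times\iota(\varrho')=(-1)^k\iota(\curv(h)\times\varrho')$, and the computation in b) yields the remaining cases.
\end{proof}

\begin{cor}[Uniqueness of the ring structure]
There is at most one natural graded commutative ring structure $*$ on $\Hh^*$ for which $\curv$ and $c$ are multiplicative and $\iota(\varrho)*f=\iota(\varrho\wedge\curv(f))$.
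\end{cor}

\begin{proof}
The formula $h\times h':=\pr_1^*h*\pr_2^*h'$ defines an external product, and $h*f$ is the pull-back of $h\times f$ along the diagonal.
\end{proof}

\section{Fiber integration}

Fiber integration has been constructed for differential cocycles in \cite{HS} and for Deligne cohomology in \cite{DL}.
The idea of evaluating a character on the preimage of a cycle is sketched in \cite[Prop.~2.1]{Fr} and carried out with geometric chains in \cite[Ch.~7]{BB}.
Lemma~\ref{lem:transfer} allows us to apply it directly to singular cycles.
The axioms are those of \cite[Def.~7.1]{BB}.

\begin{definition}[Fiber integration]\label{def:fiber}
A \emph{fiber integration} assigns to every bundle $\pi:E\to X$ with closed oriented fibers $F$ of dimension $q$ homomorphisms $\widehat\pi_!:\Hh^k(E;\Z)\to\Hh^{k-q}(X;\Z)$ with the following properties.
\begin{itemize}
\item[1.] If $g:Y\to X$ is smooth and $G:g^*E\to E$ is the induced map, then $\widehat\pi_!(G^*h)=g^*\widehat\pi_!h$.
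\item[2.] $\curv(\widehat\pi_!h)=\fint_F\curv(h)$.
\item[3.] $\widehat\pi_!\iota(\eta)=\iota(\fint_F\eta)$ for every closed form $\eta$.
\end{itemize}
\end{definition}

\begin{thm}[Uniqueness of fiber integration]\label{thm:fiberunique}
There is at most one fiber integration.
\end{thm}

\begin{proof}
For $k\le q$ the element $\widehat\pi_!h$ is determined by its curvature.
Let $n:=k-q-1\ge0$ and $z\in Z_n(X)$.
Choose a finite subcomplex $A\subset\Sing(X)$ of dimension at most $n$ containing $z$.
Pull the bundle back along $e:U_A\to X$, and let $G:e^*E\to E$ be the induced map.

The base $U_A$ is homotopy equivalent to $|A|$ and $n+q<k$, so the Serre spectral sequence gives $H^k(e^*E;\Z)=0$.
Hence $G^*h=\iota(\eta)$ for some form $\eta$.
By Lemma~\ref{lem:thick}\,c), the map $G$ factors locally through manifolds $E_\sigma$ of dimension less than $k$.
Thus $d\eta=G^*\curv(h)=0$.
Now \eqref{eq:es} and axioms~1 and~3 give
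\[
(\widehat\pi_!h)(z)=(e^*\widehat\pi_!h)(sz)=(\widehat\pi_!\iota(\eta))(sz)=\exp\Big(2\pi i\int_{sz}\fint_F\eta\Big).\qedhere
\]
\end{proof}

\begin{thm}[Existence of fiber integration]\label{thm:fiberexists}
Fiber integration exists.
For $k>q$ it is given by
\[
\widehat\pi_!h=h\circ\lambda,
\]
where $\lambda$ is any transfer map.
Axiom~3 holds for all forms $\eta$, closed or not.
\end{thm}

\begin{proof}
a)
Let $k\le q$.
By Lemma~\ref{lem:transfer}\,b), the closed form $\fint_F\curv(h)$ has integral periods, and we define $\widehat\pi_!h$ to be the unique element with this curvature.
Axioms~1 and~2 are clear.
In axiom~3 both sides vanish, because $\fint_F\eta$ has negative degree and $\fint_Fd\eta=d\fint_F\eta$.

b)
Let $k>q$.
By Lemma~\ref{lem:transfer}\,c), the homomorphism $h\circ\lambda$ on $Z_{k-q-1}(X)$ does not depend on $\lambda$.
By Lemma~\ref{lem:transfer}\,b),
\[
h(\lambda\partial c)=h(\partial\lambda c)=\exp\Big(2\pi i\int_{\lambda c}\curv(h)\Big)=\exp\Big(2\pi i\int_c\fint_F\curv(h)\Big).
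\]
So $h\circ\lambda$ is a character and axiom~2 holds.
The same part of the lemma gives $\iota(\eta)\circ\lambda=\iota(\fint_F\eta)$ for every $\eta$.

c)
Let $g:Y\to X$ be smooth.
For each simplex $\sigma$ of $Y$ we have $(g^*E)_\sigma=E_{g\circ\sigma}$.
The chains $m_{g\circ\sigma}$ therefore define a transfer map $\lambda'$ for $g^*E$ with $G_*\lambda'=\lambda g_*$.
Hence $(G^*h)\circ\lambda'=g^*(h\circ\lambda)$, which is axiom~1.
\end{proof}

\begin{remark}
Suppose that $z\sim g_*y+\partial a$ for a smooth map $g:M\to X$ and a cycle $y$ of $M$, and that $G^*h=\iota(\eta)$ on $g^*E$.
As in Corollary~\ref{cor:formula}, the axioms give
\[
(\widehat\pi_!h)(z)=\exp\Big(2\pi i\int_y\fint_F\eta\Big)\cdot\exp\Big(2\pi i\int_a\fint_F\curv(h)\Big).
\]
If $M$ is a closed oriented stratifold with fundamental cycle $y$, the first factor is $(G^*h)([g^*E])$.
This is the formula by which fiber integration is defined in \cite[Def.~7.3]{BB}.
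\end{remark}

\end{document}
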